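\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\ddc}{dd^c}

\title{A short proof of the Darvas--Zhang YTD correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas and Zhang showed that a polarized manifold carries a unique constant scalar curvature K\"ahler metric exactly when it is uniformly $K^\beta$-stable for some $\beta>0$. We give a short proof. Starting from the known relation between such metrics and the $K$ energy, it uses the smooth Aubin--Yau theorem, classical facts about plurisubharmonic functions, and one Cauchy--Schwarz estimate that serves both implications. It needs no partial $C^0$ estimate, no continuity of the radial $K^\beta$ energy, and no theory of maximal rays or non-Archimedean potentials.
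\end{abstract}

\tableofcontents

\section{The main results}

Let $(X,L)$ be a polarized manifold of dimension $n$, and fix a Hermitian metric $h$ on $L$ whose curvature $\omega$ is a K\"ahler form. A Yau--Tian--Donaldson (YTD) correspondence decides, in terms of degenerations of $(X,L)$, whether $c_1(L)$ contains a constant scalar curvature K\"ahler (cscK) metric. This note gives a simpler proof of the correspondence found by Darvas and Zhang \cite{DZ25}.

Write $\ddc=\frac{i}{2\pi}\partial\bar\partial$ and $\omega_u=\omega+\ddc u$, and let $\cH$ be the set of smooth $u$ with $\omega_u>0$. With $V=\int_X\omega^n$, consider the probability measures $\mu=\omega^n/V$ and $\MA(u)=\omega_u^n/V$. The Monge--Amp\`ere energy and the $J$ functional are
\[
I(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j},\qquad J(u)=\int_Xu\,d\mu-I(u).
\]
A smooth closed real $(1,1)$-form $\chi$ defines the twisted energy
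\[
\cJ_\chi(u)=\frac1V\sum_{j=0}^{n-1}\int_Xu\,\chi\wedge\omega_u^j\wedge\omega^{n-1-j}-\bar\chi I(u),\qquad \bar\chi=\frac nV\int_X\chi\wedge\omega^{n-1}.
\]
Mabuchi's $K$ energy is $K=\Ent-\cJ_{\Ric\omega}$, where $\Ent(u)=\int_X\log(\omega_u^n/\omega^n)\MA(u)$. It is \emph{proper} if $K\ge\gamma J-B$ on $\cH$ for some $\gamma>0$ and $B\geq 0$.

\paragraph{The $K^\beta$ energy and $K^\beta$-stability.}
For $\beta>0$, Darvas and Zhang set
\begin{equation}\label{eq:def}
\Ent^\beta(u)=\sup_{v\in\cH}\Big(-\log\int_Xe^{\beta(v-u)}d\mu+\beta\big(I(v)-I(u)\big)\Big)
\end{equation}
and $K^\beta=\Ent^\beta-\cJ_{\Ric\omega}$ \cite[\S1, \S4]{DZ25}. An ample test configuration $\cT$ has a Phong--Sturm geodesic ray $\{u_t^\cT\}$, and hence the invariants
\[
K^\beta_\cT=\liminf_{t\to\infty}\frac{K^\beta(u^\cT_t)}t,\qquad J_\cT=\lim_{t\to\infty}\frac{J(u_t^\cT)}t.
\]
The pair $(X,L)$ is \emph{uniformly $K^\beta$-stable} if a single $\gamma>0$ satisfies $K^\beta_\cT\ge\gamma J_\cT$ for every such $\cT$.

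\begin{theorem}[{\cite[Theorem 1.1]{DZ25}}]\label{thm:main}
For a polarized manifold $(X,L)$, these two conditions are equivalent.\smallskip

\noindent (i) The class $c_1(L)$ contains exactly one cscK metric.\smallskip

\noindent (ii) There is $\beta>0$ for which $(X,L)$ is uniformly $K^\beta$-stable.
\end{theorem}

Each implication comes from a quantitative statement. Throughout, $C$ denotes a positive constant that depends only on $(X,L,\omega)$ and may change from line to line.

\begin{theorem}\label{thm:proper}
Suppose that $K\ge\gamma J-B$ on $\cH$, with $0<\gamma\le1$ and $B\ge0$. Then for all $\beta\ge1$,
\[
K^\beta\ge\Big(\frac\gamma{n^2}-\frac C{\sqrt\beta}\Big)J-B-C\quad\text{on }\cH.
\]
\end{theorem}

\begin{theorem}\label{thm:destab}
Suppose that $K$ is not proper. For each integer $N\ge C$ there is an ample test configuration $\cT$, induced by a one-parameter subgroup of $\mathrm{GL}(H^0(X,NL))$, such that
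\[
J_\cT\ge\frac12\qquad\text{and}\qquad K^\beta_\cT\le C\Big(\frac\beta N+\frac1{\sqrt N}\Big)\quad\text{for all }\beta>0.
\]
\end{theorem}

Like \cite{DZ25}, we take from the literature the equivalence of (i) with properness of $K$, and the geodesic ray that exists when properness fails (Theorem \ref{thm:input}). The deduction of the main theorem is then immediate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) holds, then $K$ is proper. For large $\beta$, Theorem \ref{thm:proper} gives $K^\beta\ge\gamma'J-B'$ on $\cH$ with $\gamma'>0$. The invariants of a test configuration are slopes along a path in $\cH$, by \eqref{eq:slopes} below. Hence $K^\beta_\cT\ge\gamma'J_\cT$ for all $\cT$.

If (ii) holds with constants $\beta,\gamma$ and (i) fails, then $K$ is not proper. Theorem \ref{thm:destab} gives $\gamma/2\le C(\beta/N+1/\sqrt N)$ for all large $N$, which is absurd.
\end{proof}

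In particular, once $\beta$ and $\gamma$ are given, the inequality $K^\beta_\cT\ge\gamma J_\cT$ needs to be checked only in one projective embedding, with $N$ of order $1+\beta/\gamma+1/\gamma^2$.

\paragraph{Comparison with the original proof.}
For (i)$\Rightarrow$(ii), \cite{DZ25} compares a potential $u$ with the solution $w$ of $\omega_w^n=e^{\beta(w-u)}\omega^n$, an equation studied by Berman \cite{Ber19}. We keep this idea, along with the inequalities \eqref{eq:chain}, which are also from \cite{DZ25}. There the comparison goes through the envelopes $P(\delta u)$, a partial $C^0$ type estimate, and further estimates for $\cJ_\chi(w)$ and $\sup_X w$ \cite[\S4]{DZ25}. Here we compare both $u$ and $w$ with $\max(u,w)$, and the inequality $xe^{-\beta x}\le1/\beta$ replaces the partial $C^0$ estimate. The equation is solved only for smooth data.

For (ii)$\Rightarrow$(i), \cite[\S5]{DZ25} proves a stability estimate for $u\mapsto w$ and deduces that the radial $K^\beta$ energy is continuous in the chordal metric. This is combined with Li's theorem that rays of finite $K$ energy slope are maximal \cite{Li22}, and with the approximation theory of maximal rays \cite{BBJ21}. We use none of these results. An upper bound for $K^\beta$ is all that is needed, and it follows directly from \eqref{eq:def} (Lemma \ref{lem:upper}). We apply it to an explicit Fubini--Study ray.

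\paragraph{Sources and related work.}
Playing exponential integrability against the entropy, as in \eqref{eq:Li}, is Li's idea \cite{Li22}. Lemma \ref{lem:FS} is a version of Demailly approximation \cite{Dem92}, which was applied to rays in \cite{BBJ21}. We prove it on $X$ itself, using the Legendre transform as in \cite{RWN14,DX22}. Lemma \ref{lem:energy} belongs to the family of Cauchy--Schwarz estimates in \cite{BBGZ13,BBJ21}. Its closest precedent is the non-Archimedean square root estimate of Papazachariou \cite[Theorem 1.2]{Pap26}, of which it is the K\"ahler counterpart. That paper also obtains an error of order $\beta^{-1/2}$ in the non-Archimedean setting.

There is a second route to Theorem \ref{thm:main}. It combines the correspondence of Boucksom--Jonsson \cite{BJ25} with the algebraic comparison in \cite{Pap26}, which draws on the intersection formula of \cite{DZ25} and on Trusiani's solution of the uniform YTD conjecture \cite{Tru26}. In another direction, \cite{DZ26} builds on Theorem \ref{thm:main} to show that $K^\beta$-semistability suffices in (ii). According to \cite{DZ26}, this is also proved in \cite{LZ26}, which we have not seen. We do not use these results, and we do not treat the other theorems of \cite{DZ25}.

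\section{Preliminaries}

This section lists the known results that enter the proof.

\paragraph{Pluripotential theory.}
For the following facts see \cite{BBGZ13,Dar19}. The functionals above extend to the space $\cE^1$ of $\omega$-psh functions of finite energy, with $\Ent(u)=+\infty$ if $\MA(u)$ is not absolutely continuous. Both $I$ and $\cJ_\chi$ are continuous along decreasing sequences in $\cE^1$. We have $I(u+a)=I(u)+a$ for constants $a$, while $J$, $\cJ_\chi$, $\Ent$ and $\Ent^\beta$ are unchanged by adding constants. For $u,w\in\cE^1$,
\begin{equation}\label{eq:concave}
\int_X(w-u)\MA(w)\le I(w)-I(u)\le\int_X(w-u)\MA(u).
\end{equation}
Since $I(w)-I(u)$ is the average of the $n+1$ numbers $V^{-1}\int_X(w-u)\,\omega_u^j\wedge\omega_w^{n-j}$, we also have
\begin{equation}\label{eq:ordered}
0\le\int_X(w-u)\MA(u)\le(n+1)\big(I(w)-I(u)\big)\quad\text{if }u\le w.
\end{equation}
The functional $\cJ_\omega$ is the difference of Aubin's two functionals, and the classical comparisons read
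\begin{equation}\label{eq:J}
\tfrac1nJ\le\cJ_\omega\le nJ,\qquad\qquad J(u)\le|I(u)|\le J(u)+C\quad\text{if }\sup_Xu=0.
\end{equation}
By Jensen's inequality, $\Ent\geq0$ and
\begin{equation}\label{eq:Jensen}
\int_Xg\MA(w)\le\Ent(w)+\log\int_Xe^gd\mu,\qquad w\in\cE^1,\ g\in L^1(\MA(w)).
\end{equation}

\paragraph{The $K$ energy and geodesic rays.}
A \emph{subgeodesic ray} is a family $\{w_t\}_{t>0}$ in $\cE^1$ such that $w_t\to0$ in $L^1$ as $t\to0$, and $(x,\zeta)\mapsto w_{\operatorname{Re}\zeta}(x)$ is psh on $X\times\{\operatorname{Re}\zeta>0\}$ with respect to the pullback of $\omega$. For each $x$, the function $t\mapsto w_t(x)$ is then convex or identically $-\infty$. Finite energy geodesic rays starting at $0$ are examples.

\begin{theorem}\label{thm:input}
(a) The class $c_1(L)$ contains exactly one cscK metric if and only if $K$ is proper.\smallskip

\noindent (b) If $K$ is not proper, there is a finite energy geodesic ray $\{w_t\}$ starting at $0$ with
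\[
\sup_Xw_t=0,\qquad I(w_t)=-t,\qquad K(w_t)\le0\qquad\text{for all }t>0.
\]
\end{theorem}

Part (a) combines the existence theorem of Chen--Cheng \cite{CC21}, the uniqueness theorem of \cite{BB17}, and \cite[Theorem 1.5]{BDL20}. Part (b) is the standard construction of a destabilizing ray, see \cite{DH17,CC21} and \cite[\S2]{BBJ21}. To recall it, take $u_j\in\cH$ with $\sup_Xu_j=0$ and $K(u_j)\le J(u_j)/j-j$. Along the unit speed geodesic from $0$ to $u_j$ the supremum is $0$ and the energy is $-t$, and $K\le t/j$ by convexity \cite{BB17,BDL17}. A subsequence of these segments converges to the ray, by the compactness theorem of \cite{BBEGZ19}.

\paragraph{Test configurations.}
Suppose that $NL$ is very ample. Take a basis $s_0,\dots,s_r$ of $H^0(X,NL)$ and integers $k_0,\dots,k_r$. Let $\cX$ be the normalization of the closure of
\[
\big\{\big([z^{k_0}s_0(x):\dots:z^{k_r}s_r(x)],z\big):x\in X,\ z\in\CC^*\big\}\subset\PP^r\times\CC,
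\]
and let $\cL$ be the pullback of $\frac1N\mathcal O(1)$. Then $\cT=(\cX,\cL)$ is an ample test configuration, and all ample test configurations arise in this way \cite[\S2]{BHJ17}. With $t=-\log|z|^2$, the Fubini--Study metric on $\cL$ has potential
\begin{equation}\label{eq:FS}
\varphi_t=\frac1N\log\sum_{i=0}^re^{-k_it}|s_i|^2\in\cH,
\end{equation}
where $|\cdot|$ is the norm induced by $h$. The ray $\{u_t^\cT\}$ is the potential of a bounded metric on $\cL$ over the closed unit disc, so $|u_t^\cT-\varphi_t|$ is bounded on $X\times[0,\infty)$; see \cite{PS10} and \cite[Proposition 2.7]{Ber16}. The functionals $I$, $J$ and $\cJ_\chi$ are Lipschitz in the sup norm, and by \eqref{eq:def} so is $\Ent^\beta$. Therefore
\begin{equation}\label{eq:slopes}
K^\beta_\cT=\liminf_{t\to\infty}\frac{K^\beta(\varphi_t)}t,\qquad J_\cT=\lim_{t\to\infty}\frac{J(\varphi_t)}t.
\end{equation}

\paragraph{Four classical theorems.}
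Below, $m$ is a positive integer.
\begin{enumerate}
\item[(AY)] For $u\in C^\infty(X)$ and $\beta>0$, the equation $\MA(w)=e^{\beta(w-u)}\mu$ has a solution $w\in\cH$ \cite{Aub78,Yau78}.
\item[(Ki)] For a subgeodesic ray $\{w_t\}$ and a real number $a$, the function $\inf_{t>0}(mw_t+at)$ is $m\omega$-psh or identically $-\infty$ \cite{Kis78}.
\item[(DK)] If $m\omega$-psh functions $\psi_k$ tend to $0$ in $L^1$, then $e^{-\psi_k}\in L^1(\mu)$ for all large $k$ \cite[Theorem 0.2]{DK01}.
\item[(OT)] There is an integer $m_0=m_0(X,L,\omega)\geq 1$, and for each $m$ a constant $A_m$, with the following property. If $\psi$ is $m\omega$-psh and $\psi(x)>-\infty$, then some $s\in H^0(X,(m+m_0)L)$ satisfies
\[
|s(x)|^2=e^{\psi(x)},\qquad\int_X|s|^2e^{-\psi}d\mu\le A_m.
\]
\end{enumerate}
The last statement is the usual global form of the Ohsawa--Takegoshi theorem \cite{OT87}, see for instance \cite[\S2]{DLR20}. One extends from $x$ to a coordinate ball, cuts off, and solves $\bar\partial$ with an additional logarithmic pole at $x$. The term $m_0\omega$ absorbs the negativity of this extra weight and of $\Ric\omega$. We take $m_0$ so large that $NL$ is very ample for all $N>m_0$.

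\section{An estimate for the twisted energy}

Both implications rest on the following comparison of two ordered potentials.

\begin{lemma}\label{lem:energy}
Suppose that $-A\omega\le\chi\le A\omega$. If $u,w\in\cE^1$ and $u\le w\le0$, then
\[
|\cJ_\chi(w)-\cJ_\chi(u)|\le CA\sqrt{\big(I(w)-I(u)\big)\,|I(u)|}.
\]
In particular, taking $w=0$, we have $|\cJ_\chi(u)|\le CA|I(u)|$.
\end{lemma}

\begin{proof}
Replacing $u,w$ by $\max(u,-j),\max(w,-j)$ and letting $j\to\infty$, we may assume that both are bounded. The integrations by parts below are then valid by Bedford--Taylor theory. Put $M=|I(u)|$ and $\delta=I(w)-I(u)$, so that $0\le\delta\le M$. Put also $f=w-u\ge0$, $u_s=u+sf$ and $\omega_s=\omega_{u_s}$, and write $\iint$ for $V^{-1}\int_0^1ds\int_X$. Differentiating in $s$ gives
\[
\delta=\iint f\omega_s^n,\qquad\cJ_\chi(w)-\cJ_\chi(u)=n\iint f\chi\wedge\omega_s^{n-1}-\bar\chi\delta.
\]
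As $f\ge0$ and $\omega=\omega_s-\ddc u_s$, it follows that
\begin{equation}\label{eq:ibp}
|\cJ_\chi(w)-\cJ_\chi(u)|\le nA\Big(\delta+\iint f\omega\wedge\omega_s^{n-1}\Big)=nA\Big(2\delta+\iint df\wedge d^cu_s\wedge\omega_s^{n-1}\Big).
\end{equation}
Using $\frac d{ds}\omega_s^n=n\,\ddc f\wedge\omega_s^{n-1}$, the inequalities $u\le u_s\le0$, and \eqref{eq:ordered}, we find
\begin{align*}
\iint df\wedge d^cf\wedge\omega_s^{n-1}&=\frac1n\int_Xf\big(\MA(u)-\MA(w)\big)\le\frac{n+1}n\,\delta,\\
\iint du_s\wedge d^cu_s\wedge\omega_s^{n-1}&=\iint(-u_s)(\omega_s-\omega)\wedge\omega_s^{n-1}\le\iint(-u_s)\,\omega_s^n\le(n+1)M.
\end{align*}
By Cauchy--Schwarz, the last integral in \eqref{eq:ibp} is at most $(n+1)\sqrt{\delta M}$. Since $\delta\le\sqrt{\delta M}$, the lemma follows.
\end{proof}

\section{Properness of the $K^\beta$ energy}

We now pass from $K$ to $K^\beta$. This section does not use the polarization.

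\begin{proof}[Proof of Theorem \ref{thm:proper}]
Let $\chi=\Ric\omega+\frac\gamma n\omega$, so that $-C\omega\le\chi\le C\omega$. By \eqref{eq:J}, the hypothesis gives $\Ent\ge\cJ_\chi-B$ on $\cH$. Fix $u\in\cH$, normalized by $\sup_Xu=0$, and put $M=|I(u)|$. We claim that
\begin{equation}\label{eq:claim}
\Ent^\beta(u)\ge\cJ_\chi(u)-B-\frac{C(M+1)}{\sqrt\beta}.
\end{equation}
The theorem follows from this by subtracting $\cJ_{\Ric\omega}(u)$ and applying \eqref{eq:J}.

The claim is trivial if $\Ent^\beta(u)\ge\cJ_\chi(u)$. By Lemma \ref{lem:energy} we may therefore assume that $\Ent^\beta(u)\le CM$.

By (AY), some $w\in\cH$ solves $\MA(w)=e^{\beta(w-u)}\mu$. At a maximum point of $w$ we have $\omega_w\le\omega$, and so $w\le u\le0$ at that point. Hence $w\le0$ on $X$. Since $\int_Xe^{\beta(w-u)}d\mu=1$, testing \eqref{eq:def} with $w$ and using \eqref{eq:concave} gives
\begin{equation}\label{eq:chain}
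\Ent^\beta(u)\ge\beta\big(I(w)-I(u)\big)\ge\beta\int_X(w-u)\MA(w)=\Ent(w)\ge0.
\end{equation}
In particular $0\le I(w)-I(u)\le CM/\beta$ and $|I(w)|\le M$.

Let $v=\max(u,w)\le0$. By \eqref{eq:concave} and the equation for $w$,
\[
I(v)-I(w)\le\int_X(v-w)\MA(w)=\int_{\{u>w\}}(u-w)e^{-\beta(u-w)}d\mu\le\frac1\beta.
\]
Thus $I(v)-I(w)$ and $I(v)-I(u)$ are both at most $C(M+1)/\beta$. Lemma \ref{lem:energy}, applied to the pairs $w\le v$ and $u\le v$, yields
\[
|\cJ_\chi(w)-\cJ_\chi(u)|\le\frac{C(M+1)}{\sqrt\beta}.
\]
Finally, \eqref{eq:chain} gives $\Ent^\beta(u)\ge\Ent(w)\ge\cJ_\chi(w)-B$, and \eqref{eq:claim} follows.
\end{proof}

\section{Destabilizing test configurations}

To prove Theorem \ref{thm:destab} we place a Fubini--Study ray just above the ray of Theorem \ref{thm:input}(b). The first lemma bounds $\Ent^\beta$ at a potential by the entropy of any potential below it.

\begin{lemma}\label{lem:upper}
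If $\varphi\in\cH$, $w\in\cE^1$ and $w\le\varphi$, then for all $\beta>0$,
\[
\Ent^\beta(\varphi)\le\Ent(w)+\beta\int_X(\varphi-w)\MA(w).
\]
\end{lemma}

\begin{proof}
For $v\in\cH$, \eqref{eq:Jensen} and \eqref{eq:concave} give
\begin{align*}
-\log\int_Xe^{\beta(v-\varphi)}d\mu&\le\Ent(w)+\beta\int_X(\varphi-v)\MA(w),\\
\beta\big(I(v)-I(\varphi)\big)\le\beta\big(I(v)-I(w)\big)&\le\beta\int_X(v-w)\MA(w).
\end{align*}
Add the two lines and take the supremum over $v$.
\end{proof}

The second lemma constructs the Fubini--Study ray.

\begin{lemma}\label{lem:FS}
Let $\{w_t\}$ be a subgeodesic ray with $w_t\le0$, and let $N=m+m_0$ with $m\ge1$. There are a ray $\{\varphi_t\}$ of the form \eqref{eq:FS} and a constant $c\geq0$ such that, for all $t>0$,
\[
w_t-c\le\varphi_t\le0\qquad\text{and}\qquad\int_Xe^{N\varphi_t-mw_t}d\mu\le e^{t+c}.
\]
\end{lemma}

\begin{proof}
For integers $k\ge0$ put
\[
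\psi_k=\inf_{t>0}\big(mw_t+(k+1)t\big)\le0.
\]
These functions increase with $k$, and by (Ki) each is $m\omega$-psh or identically $-\infty$. We first check that
\begin{equation}\label{eq:Legendre}
mw_t\le\sup_{k\ge0}\,(\psi_k-kt),\qquad t>0.
\end{equation}
Fix $t$ and a point $x$ with $w_t(x)>-\infty$. The function $\tau\mapsto mw_\tau(x)$ is convex and bounded above on $(0,\infty)$, so it has a supporting line at $t$ of slope $-\sigma\le0$. For $k=\lfloor\sigma\rfloor$ and all $\tau>0$,
\[
mw_\tau(x)+(k+1)\tau\ge mw_\tau(x)+\sigma\tau\ge mw_t(x)+\sigma t\ge mw_t(x)+kt.
\]
Taking the infimum over $\tau$ proves \eqref{eq:Legendre}.

By \eqref{eq:Legendre}, $mw_t\le\sup_k\psi_k\le0$. Letting $t\to0$ shows that $\psi_k\nearrow0$ almost everywhere, and hence in $L^1$. By (DK), the increasing subspaces
\[
F_k=\Big\{s\in H^0(X,NL):\int_X|s|^2e^{-\psi_k}d\mu<\infty\Big\}
\]
equal $H^0(X,NL)$ for large $k$. (We set $F_k=0$ if $\psi_k\equiv-\infty$.) Choose an $L^2(\mu)$-orthonormal basis $s_0,\dots,s_r$ and integers $k_i\ge0$ such that each $F_k$ is spanned by the $s_i$ with $k_i\le k$. Define $\varphi_t$ by \eqref{eq:FS}.

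If $\psi_k(x)>-\infty$, then (OT) gives $s\in F_k$ with $|s(x)|^2=e^{\psi_k(x)}$. Moreover $\int_X|s|^2d\mu\le A_m$, because $\psi_k\le0$. Expanding $s$ in the basis and using Cauchy--Schwarz, we obtain
\[
e^{\psi_k}\le A_m\sum_{k_i\le k}|s_i|^2\quad\text{on }X.
\]
Together with \eqref{eq:Legendre}, this gives
\[
e^{Nw_t}\le e^{mw_t}\le A_m\sum_ie^{-k_it}|s_i|^2=A_me^{N\varphi_t}.
\]
In the other direction, $-mw_t-k_it\le t-\psi_{k_i}$ by the definition of $\psi_{k_i}$. Hence
\[
\int_Xe^{N\varphi_t-mw_t}d\mu\le e^t\sum_i\int_X|s_i|^2e^{-\psi_{k_i}}d\mu,
\]
and the sum is finite because $s_i\in F_{k_i}$. Lastly $\varphi_t\le\varphi_0$, so multiplying all the $s_i$ by one small constant makes $\varphi_t\le0$. This affects only the value of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:destab}]
Let $\{w_t\}$ be the ray of Theorem \ref{thm:input}(b). By Lemma \ref{lem:energy} and \eqref{eq:ordered},
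\[
\Ent(w_t)\le\cJ_{\Ric\omega}(w_t)\le Ct,\qquad\int_X(-w_t)\MA(w_t)\le(n+1)t.
\]
Fix $N=m+m_0$ with $m\geq1$. Take $\{\varphi_t\}$ and $c$ from Lemma \ref{lem:FS}, and let $\cT$ be the corresponding test configuration. Applying \eqref{eq:Jensen} with $g=N\varphi_t-mw_t$, we get
\begin{equation}\label{eq:Li}
\begin{split}
N\int_X(\varphi_t-w_t)\MA(w_t)&=\int_X(N\varphi_t-mw_t)\MA(w_t)+m_0\int_X(-w_t)\MA(w_t)\\
&\le\Ent(w_t)+t+c+m_0(n+1)t\le Ct+c.
\end{split}
\end{equation}
Here $c$ may depend on $N$, but $C$ does not. Put $w_t'=w_t-c$, so that $w'_t\le\varphi_t\le0$, and put $\delta_t=\int_X(\varphi_t-w_t')\MA(w_t')$. By \eqref{eq:concave} and \eqref{eq:Li},
\[
0\le I(\varphi_t)-I(w_t')\le\delta_t\le\frac{Ct}N+2c.
\]
We apply Lemmas \ref{lem:upper} and \ref{lem:energy} to the pair $w_t'\le\varphi_t$. Since $K(w_t')=K(w_t)\le0$ and $|I(w_t')|=t+c$, they give
\[
K^\beta(\varphi_t)\le K(w_t')+\beta\delta_t+C\sqrt{\delta_t\,|I(w_t')|}\le\beta\delta_t+C\sqrt{\delta_t(t+c)}.
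\]
On the other hand, by \eqref{eq:J},
\[
J(\varphi_t)\ge\int_Xw_t'\,d\mu-I(w_t')-\delta_t=J(w_t)-\delta_t\ge t-C-\delta_t.
\]
Divide both estimates by $t$ and let $t\to\infty$. By \eqref{eq:slopes},
\[
K^\beta_\cT\le C\Big(\frac\beta N+\frac1{\sqrt N}\Big),\qquad J_\cT\ge1-\frac CN.
\]
For $N\ge2C$ the second bound gives $J_\cT\ge1/2$, as required.
\end{proof}

\end{document}
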